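\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\ve}{\varepsilon}
\newcommand{\veff}{v^{\mathrm{eff}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tolaw}{\xrightarrow[\ve\to0]{\mathrm{law}}}

\title{Diffusive fluctuations of generalized hard rods\\
through an It\^o isometry in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ferrari and Olla that, on the
diffusive scale, the equilibrium fluctuations of hard rods with random
lengths are those of a Gaussian field shifted by Brownian motions, one for
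each velocity. The statement needs one correction: the field being shifted is
not the initial fluctuation field of the rods. We identify it for every
velocity distribution, and show that the original identification fails
already for rods of constant length.
\end{abstract}

\section{Introduction}

Hard rods on the line form an infinite mechanical system whose evolution can
be written in closed form. A rod with velocity $v$ and length $r$ moves freely
until it meets another one. The two then exchange their order, each keeping
its velocity and its length. A rod followed in this way is called a
quasi-particle. The Euler equations of the system go back to Percus \cite{P}
and were derived by Boldrighini, Dobrushin and Sukhov \cite{BDS}. Spohn
\cite{S} computed the equilibrium time correlations, and Boldrighini and Wick
\cite{BW} obtained the fluctuations on the Euler scale. Ferrari, Franceschini,
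Grevino and Spohn \cite{FFGS} extended the dynamics to random lengths of
either sign.

This article concerns the main theorem of Ferrari and Olla
\cite[Section 3.2]{FO}. Let $\Xi^\ve_t$ be the equilibrium fluctuation field
at a diffusive time $t>0$, each quasi-particle being recentered by its mean
displacement. We prove that
\begin{equation}\label{intro}
 \Xi^\ve_t(\varphi)\tolaw Z_t(\varphi_{\B_t}),\qquad
 \varphi_{\B_t}(y,v,r):=\varphi(y+B_t(v),v,r).
\end{equation}
Here the $B_t(v)$ are the correlated Brownian motions of \cite{FO}, and $Z_t$
is a centered Gaussian field, independent of them, whose law is the same for
all $t>0$. Lengths may be negative, the velocity distribution may have atoms,
and the convergence holds jointly at several times.

In \cite{FO} the limit \eqref{intro} is stated with the initial fluctuation
field $\Xi_0$ of the rods in place of $Z_t$. \emph{In that form the statement
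is false}, as we show in Section~\ref{s:remark}. What we prove is therefore
the theorem with this identification corrected. If the velocity distribution
has no atoms, $Z_t$ is a single white noise, the fluctuation field of the
underlying free gas after dilation.

The reason for the difference is easy to describe. Excluded volume correlates
rods of different velocities that are in the same place, and $\Xi_0$ records
these correlations. At a diffusive time, however, the recentered field counts
rods of velocities $v\ne v'$ in windows at distance of order $|v-v'|/\ve$.
Only the correlations between equal velocities survive.

The difficulty in proving \eqref{intro} is that the test function is evaluated
at positions which depend, at order one, on the points being summed over. We
deal with it by reading the final position in the free gas as a time variable.
Among the particles that start to the right of the origin, each one is
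displaced only by those that end to its left. The mirror statement holds for
the particles that start to the left. The field is thus, up to
$O(\sqrt\ve)$, the sum of a forward and a backward It\^o integral, and the
It\^o isometry reduces \eqref{intro} to a finite dimensional central limit
theorem. We need no preliminary static or Euler scale theorem, no expansion of
the random positions, and no functional limit theorem.

The rigid Brownian motion of fluctuations was anticipated by Presutti and Wick
\cite{PW}. The formula \eqref{S} for the positions and the L\'evy--Chentsov
covariance \eqref{covB} come from \cite{FFGS}. The independence of the
Brownian shifts from the local fluctuations is from \cite{FO}; see
\cite{FO2} for inhomogeneous states. Related results on quasi-particles are in
\cite{CMDSK} and, for the Toda lattice, in \cite{AN}. Integrands with a
forward and a backward adapted part are familiar from the two-sided calculus
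of Pardoux and Protter \cite{PP}. No result of these papers is used below.

In Section~\ref{s:int} we write the fluctuation field as a stochastic
integral. In Section~\ref{s:diff} we state and prove the theorem, and in
Section~\ref{s:remark} we compare it with the original statement. The limit
lemma used in the proof is established in Section~\ref{s:lemma}.

\section{Equilibrium fluctuations as stochastic integrals}\label{s:int}

Fix $\rho>0$ and a probability $\mu$ on $\R^2$ with
\begin{equation}\label{mom}
 \int(1+|v|)(1+r^2)\,d\mu(v,r)<\infty .
\end{equation}
This holds when $\mu$ has second moments and the diffusion coefficient
\eqref{DG} is finite, as in \cite{FO}. Put
\[
 \sigma=\rho\int r\,d\mu,\qquad \pi=\rho\int rv\,d\mu,\qquad
 \kappa=\rho\int r^2d\mu,\qquad a=1+\sigma,\qquad \veff(v)=av-\pi .
\]
We assume $a>0$, which includes the case $\sigma>0$ of \cite{FO}.

Write $z=(x,v,r)$ and $d\nu=\rho\,dx\,d\mu$. The free gas $X=X^\ve$ is a
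Poisson process on $\R^3$ with intensity $\ve^{-1}\nu$. Let
$\mathcal H=L^2(r^2\nu)$, with norm $\|\cdot\|$ and scalar product
$\langle\cdot,\cdot\rangle$. For a possibly random function $u$ with
$\int|ru|\,d\nu<\infty$ we define, pathwise,
\[
 \xi^\ve(u)=\ve^{1/2}\sum_{z\in X}r\,u(z)-\ve^{-1/2}\int r\,u\,d\nu .
\]
If $u\in\mathcal H$ is deterministic, $\xi^\ve(u)$ is centered with variance
$\|u\|^2$.

A \emph{test function} is a Borel function $\varphi(y,v,r)$ which vanishes for
$|y|\ge K$, for some $K$, and satisfies
\[
 |\varphi(y,v,r)-\varphi(y',v,r)|\le \ell(v,r)\,|y-y'|,\qquad
 \int r^2\ell^2\,d\mu<\infty .
\]
This covers the smooth test functions of \cite{FO}, whose square integrability
we understand to include $\sup_y|\partial_y\varphi|$. Note that
$|\varphi|\le K\ell$, and that $|r|\ell$ and $r^2\ell$ are $\mu$-integrable.
Constants $C$ never depend on $\ve$.

\subsection{Positions of the quasi-particles}

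Fix $t\ge0$ and put $T=t/\ve$. At time $T$ the free particle $z$ is at
$q_z=x+vT$. The map $z\mapsto(q_z,v,r)$ preserves $\nu$, so the points $q_z$,
$z\in X$, are a.s.\ distinct and locally finite. Define
\begin{equation}\label{S}
 S(q)=q+\ve\sum_{z\in X}r\,\bigl(1_{\{q_z<q\}}-1_{\{x<0\}}\bigr).
\end{equation}
By \eqref{mom} the sum has finitely many nonzero terms. The function $S$ is
left continuous, has slope one, and jumps by $\ve r$ at $q_z$. Moreover
\begin{equation}\label{meanS}
 \E S(q)=aq-\pi T,\qquad
 \Var\bigl(S(q')-S(q)\bigr)=\ve\kappa|q'-q| .
\end{equation}
The quasi-particle $z$ is at $S(q_z)$ at time $T$. This is its free position
plus the signed length initially between $0$ and $x$, plus the signed length
that has crossed it; it is denoted $y^\ve_{v,T}(x)$ in \cite{FO}. The field to
be studied is
\begin{equation}\label{Xi}
 \Xi^\ve_t(\varphi)=\ve^{-1/2}\Bigl[\ve\sum_{z\in X}
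 r\,\varphi\bigl(S(q_z)-\veff(v)T,v,r\bigr)-\frac1a\int r\varphi\,d\nu\Bigr].
\end{equation}

It is convenient to mark each rod by the end that does not depend on the rod
itself. Set
\[
 Y(z)=S(q_z)\quad\text{if }x\ge0,\qquad Y(z)=S(q_z+)\quad\text{if }x<0 .
\]
Adding $z$ to $X$ does not change $Y(z)$, and for fixed $z$ we have
$Y(z)=S(q_z)$ a.s. Hence the Mecke formula \cite[Theorem 4.1]{LP}, namely
$\E\sum_{z\in X}F(z,X)=\ve^{-1}\int\E F(z,X\cup\{z\})\,d\nu$ for $F\ge0$,
gives for $G\ge0$
\begin{equation}\label{mecke}
 \E\,\ve\sum_{z\in X}G(Y(z),q_z,v,r)=\rho\iint\E\,G(S(q),q,v,r)\,dq\,d\mu .
\end{equation}

We also use the It\^o isometry \cite[Section II.3]{IW}. Let $N$ be a Poisson
process on $\R\times\R^2$ with intensity $n$, whose first coordinate is a time
without atoms. If $h$ is predictable for the filtration of $N$, enlarged by an
independent $\sigma$-field, and $\E\int(|h|+h^2)\,dn<\infty$, then
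$\E(\int h\,dN-\int h\,dn)^2=\E\int h^2dn$.

\begin{lemma}\label{l:iso}
Let $A\subset\R^3$ be a Borel set and $u(z)=1_A(z)\,G(z,Y(z),X\setminus A)$,
with $G$ measurable and $\E\int(|ru|+r^2u^2)\,d\nu<\infty$. Then
$\E\,\xi^\ve(u)^2\le2\,\E\|u\|^2$.
\end{lemma}

\begin{proof}
Let $A^+=A\cap\{x\ge0\}$ and $A^-=A\cap\{x<0\}$. Regard $X\cap A^+$ as a
Poisson process with time $q_z$ and marks $(v,r)$, and put $X\setminus A^+$ in
the initial $\sigma$-field. A point $z\in A^+$ contributes
$\ve r1_{\{q_z<q\}}$ to $S(q)$. So $S$ is adapted and left continuous, and
$u1_{A^+}$ is predictable. Therefore
$\E\,\xi^\ve(u1_{A^+})^2=\E\|u1_{A^+}\|^2$. A point $z\in A^-$ contributes
$-\ve r1_{\{q_z>q\}}$ to $S(q+)$, so the same argument applies to $A^-$ with
time $-q_z$. Conclude with $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$.
\end{proof}

\subsection{A change of variables}

The next lemma says that gaps and rods together cover the line once, when
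counted with sign. Write $U(g)=\E\int g(S(q))\,dq$. From now on
$40\kappa\ve\le a$.

\begin{lemma}\label{l:cov}
\emph{(i)} $U(1_{[y,y+1]})\le 8/a$ for every $y$.

\emph{(ii)} If $g$ is $L$-Lipschitz and vanishes outside an interval of length
$2K$, then
\[
 \E\Bigl|\int g\,dy-\int g(S(q))\,dq-\ve\sum_{z\in X}r\,g(Y(z))\Bigr|
 \le CL\ve ,
\]
where $C$ depends only on $\rho,\mu,K$. In particular
$|aU(g)-\int g\,dy|\le CL\ve$.
\end{lemma}

\begin{proof}
Let $U_R(g)=\E\int_{-R}^Rg(S(q))\,dq$ and $M_R=\sup_yU_R(1_{[y,y+1]})\le2R$.
For $g$ as in (ii), the function $|g(\cdot+h)-g|$ is at most $L|h|$ and
vanishes outside two intervals of length $2K$. Thus
\begin{equation}\label{lip}
 U_R\bigl(|g(\cdot+h)-g|\bigr)\le2(2K+1)M_R\,L|h| .
\end{equation}
Separating the linear pieces of $S$ from its jumps gives
\[
 \int_{S(-R)}^{S(R)}g\,dy=\int_{-R}^Rg(S(q))\,dq
 +\ve\sum_{z\in X,\,|q_z|<R}r\int_0^1g\bigl(Y(z)\pm\theta\ve r\bigr)\,d\theta ,
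\]
with the sign $+$ for $x\ge0$ and $-$ for $x<0$. By \eqref{mecke}, and
\eqref{lip} for both signs,
\begin{equation}\label{tele}
 \E\Bigl|\int_{S(-R)}^{S(R)}g\,dy-\int_{-R}^Rg(S(q))\,dq
 -\ve\sum_{z\in X,\,|q_z|<R}r\,g(Y(z))\Bigr|\le4(2K+1)\kappa M_RL\ve .
\end{equation}
The two subtracted terms have total mean $(1+\sigma)U_R(g)=aU_R(g)$. Take
$g=(2-|\cdot-y|)_+$, which dominates $1_{[y,y+1]}$ and has integral $4$. Taking
the supremum over $y$, we get
$aM_R\le4+20\kappa\ve M_R\le4+aM_R/2$. Hence $M_R\le8/a$, which proves (i).

Now let $R\to\infty$ in \eqref{tele}. By \eqref{meanS},
$S(\pm R)\to\pm\infty$ in probability, and by (i) and \eqref{mecke} the two
subtracted terms converge in $L^1$. This proves (ii).
\end{proof}

Introduce the operator $Pf(y)=\frac\rho a\int r f(y,v,r)\,d\mu$. We write
$f(Y)$ for the random function $z\mapsto f(Y(z),v,r)$.

\begin{proposition}\label{p:rep}
Let $\varphi$ be a test function and
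$\psi(y,v,r)=\varphi(y-\veff(v)T,v,r)$. Then
\[
 \E\bigl|\,\Xi^\ve_t(\varphi)-\xi^\ve\bigl(\psi(Y)-P\psi(Y)\bigr)\bigr|
 \le C\sqrt\ve .
\]
\end{proposition}

\begin{proof}
For $z\in X$ we have $S(q_z)-Y(z)\in\{0,-\ve r\}$. By \eqref{mecke} and
\eqref{lip}, replacing $S(q_z)$ by $Y(z)$ in \eqref{Xi} costs at most
$C\sqrt\ve\int r^2\ell\,d\mu$ in $L^1$. The centering constant in \eqref{Xi}
equals $\int P\psi\,dy$. Apply Lemma~\ref{l:cov}(ii) to each
$\psi(\cdot,v,r)$ and integrate against $a^{-1}\rho r\,d\mu$. Up to
$O(\sqrt\ve)$ in $L^1$, we find that $\Xi^\ve_t(\varphi)$ equals
\[
 \ve^{1/2}\sum_{z\in X}r\,(\psi-P\psi)(Y(z),v,r)-\ve^{-1/2}\int P\psi(S(q))\,dq .
\]
This is exactly $\xi^\ve(\psi(Y)-P\psi(Y))$, because
$\rho\int r(\psi-P\psi)\,d\mu=(a-\sigma)P\psi=P\psi$.
\end{proof}

\section{The diffusive limit}\label{s:diff}

\subsection{Tagged quasi-particles and the free gas around them}

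The recentered position of a quasi-particle of velocity $w$ started at the
origin is
\[
 B^\ve_t(w)=S(wT)-\veff(w)T=\xi^\ve(\sqrt\ve\,\chi_{t,w}),\qquad
 \chi_{t,w}(z)=1_{\{x<(w-v)T\}}-1_{\{x<0\}} .
\]
For another starting point, \eqref{meanS} gives
\begin{equation}\label{rigid}
 \E\bigl[S(x+wT)-\veff(w)T-ax-B^\ve_t(w)\bigr]^2=\ve\kappa|x| .
\end{equation}
Let $\tau_{t,w}z=(q_z-wT,v,r)$. Then
$\xi^\ve_{t,w}(f)=\xi^\ve(f\circ\tau_{t,w})$ is the fluctuation field of the
free gas at time $T$, seen from $wT$. We take $f$ in the dense subspace
$\mathcal H_0\subset\mathcal H$ of bounded functions vanishing for large $|x|$.

As $\ve\to0$, in the sense of finite dimensional distributions,
\begin{equation}\label{clt}
 \bigl(B^\ve_t(w),\,\xi^\ve_{t,w}(f)\bigr)_{t,w,f}\tolaw
 \bigl(B_t(w),\,\xi_{t,w}(f)\bigr)_{t,w,f},
\end{equation}
where the two limit families are independent, centered and Gaussian, with
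\begin{align}
 \E\,B_t(w)B_s(w')&=\frac\rho2\int r^2\Bigl(|w-v|t+|w'-v|s
   -\bigl|(w-v)t-(w'-v)s\bigr|\Bigr)d\mu,\label{covB}\\
 \E\,\xi_{t,w}(f)\,\xi_{s,w'}(g)&=\int r^2fg\,1_{\{(v-w)t=(v-w')s\}}\,d\nu .
 \label{covxi}
\end{align}
Indeed, \eqref{covB} is exact for every $\ve$. The limit \eqref{covxi} follows
by dominated convergence, since at fixed $v$ the functions are translated
relative to each other by $[(v-w)t-(v-w')s]/\ve$. The mixed covariances are at
most $\sqrt\ve\int r^2|f|\,d\nu$. Finally, a fixed linear combination $k$ of
the functions $\sqrt\ve\chi_{t,w}$ and $f\circ\tau_{t,w}$ satisfies $|k|\le C$
and $\int k^2dx\le C(1+|v|)$. Hence
\[
 \log\E\,e^{i\xi^\ve(k)}
 =\frac1\ve\int\bigl(e^{i\sqrt\ve rk}-1-i\sqrt\ve rk\bigr)d\nu
 =-\frac{\|k\|^2}2+O\Bigl(\int r^2(1+|v|)\min(1,\sqrt\ve|r|)\,d\mu\Bigr),
\]
and the error vanishes by \eqref{mom}. This proves \eqref{clt}.

By \eqref{covB}, $t\mapsto B_t(w)$ is a Brownian motion of variance
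$\mathcal D(w)$, and $\E\,B_t(w)B_t(w')=t\,\Gamma(w,w')$, where
\begin{equation}\label{DG}
 \mathcal D(w)=\rho\int r^2|w-v|\,d\mu,\qquad
 \Gamma(w,w')=\tfrac12\bigl(\mathcal D(w)+\mathcal D(w')-\kappa|w-w'|\bigr).
\end{equation}
Since $\E(B_t(w)-B_t(w'))^2=t\kappa|w-w'|$, we may take
$\B_t=(B_t(w))_{w\in\R}$ continuous in $w$. Each $\xi_{t,w}$ extends to a white
noise on $\mathcal H$, and $\xi:=\xi_{0,w}$ does not depend on $w$. If $u$ is a
random element of $\mathcal H$ determined by $\B_t$, we define $\xi_{s,w}(u)$
by conditioning on $\B_t$, so that $\E\,\xi_{s,w}(u)^2=\E\|u\|^2$.

\subsection{Evolution of the density fluctuations}

Put $\check\varphi(x,v,r)=\varphi(ax,v,r)$ and $P_wf=P(f1_{\{v=w\}})$. Define
\begin{equation}\label{Z}
 \Xi_0(\varphi)=\xi(\check\varphi-P\check\varphi),\qquad
 Z_t(\varphi)=\xi(\check\varphi)-\sum_w\xi_{t,w}(P_w\check\varphi)\quad(t>0),
\end{equation}
where $w$ runs over the atoms of the velocity distribution. Let $\lambda$ be
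the velocity marginal of the finite measure $|r|\ell\,d\mu$. Then
$\|P_w\check\varphi\|\le C\lambda(\{w\})$, so the series converges absolutely
in $L^2$. The same is true for $\varphi_{\B_t}$, since shifts do not change
these norms.

\begin{theorem}\label{t:main}
For every test function $\varphi$ and every $t>0$,
\[
 \Xi^\ve_t(\varphi)\tolaw Z_t(\varphi_{\B_t}),\qquad\text{and}\qquad
 \Xi^\ve_0(\varphi)\tolaw\Xi_0(\varphi).
\]
The Brownian motions $B_t(v)$ have covariance
$\E B_t(v)B_t(w)=t\,\Gamma(v,w)$ and are independent of the Gaussian fields
\eqref{Z}. The convergence holds jointly for finitely many times and test
functions, and jointly with \eqref{clt}.
\end{theorem}

A few comments precede the proof. By \eqref{covxi}, the law of $Z_t$ does not
depend on $t>0$. If the velocity distribution has no atoms, then
$Z_t(\varphi)=\xi(\check\varphi)$ for all $t>0$, and the limit is
\[
 \xi\bigl(\varphi(ax+B_t(v),v,r)\bigr)
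 =\Xi_0\bigl((I+aP)\varphi_{\B_t}\bigr).
\]
The equality follows from $P^2=(\sigma/a)P$, which gives $(I-P)(I+aP)=I$. So
the initial fluctuation is indeed transported, once its excluded volume part
has been removed. For $v\ne w$ the two-time covariance \eqref{covB} is in
general not $\min(s,t)\Gamma(v,w)$, and we make no claim about a martingale
formulation of the limit.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition~\ref{p:rep} it suffices to study $\xi^\ve(\psi(Y)-P\psi(Y))$.
If $t=0$, then $\psi=\varphi$ and $\B_0=0$, and we apply Lemma~\ref{l:lim}(a)
to the test function $\varphi-P\varphi$.

Let $t>0$. For a finite set $J$ of atoms, write
\[
 P\psi(y)=\sum_{w\in J}P_w\varphi\bigl(y-\veff(w)T\bigr)+p_J(y),\qquad
 p_J=P(\psi1_{\{v\notin J\}}).
\]
Apply Lemma~\ref{l:lim}(a) to $\varphi$ and Lemma~\ref{l:lim}(b) to each
$P_w\varphi$. They show that $\xi^\ve(\psi(Y)-P\psi(Y)+p_J(Y))$ converges to
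$Z_t(\varphi_{\B_t})$ with the series restricted to $J$. For the remainder,
\[
 |p_J(y)|\le C\int_{v\notin J}1_{\{|y-\veff(v)T|\le K\}}\,d\lambda(v).
\]
The windows of $v$ and $v'$ meet only if $a|v-v'|T\le2K$. By
Lemma~\ref{l:iso} with $A=\R^3$ and Lemma~\ref{l:cov}(i),
\[
 \E\,\xi^\ve(p_J(Y))^2\le2\kappa\,U(p_J^2)
 \le C\,(\lambda\otimes\lambda)\bigl\{v,v'\notin J:\ a|v-v'|T\le2K\bigr\}.
\]
As $\ve\to0$ the right side tends to $C\sum_{w\notin J}\lambda(\{w\})^2$, which
vanishes as $J$ exhausts the atoms. Convergence in law is preserved under such
approximations \cite[Theorem 3.2]{Bi}. Since the limits in Lemma~\ref{l:lim}
hold jointly, so does the conclusion.
\end{proof}

\section{A remark about the transported field}\label{s:remark}

The field $\Xi_0$ is the one denoted $\xi^Y$ in \cite{FO}, and the limit stated
there is $\Xi_0(\varphi_{\B_t})$. We check that its law differs from that of
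$Z_t(\varphi_{\B_t})$.

Take $r\equiv1$, so that $\sigma=\kappa=\rho$, and any velocity distribution
$\beta$ which has a second moment and is not a point mass. Let
$\varphi(y,v,r)=f(y)$, with $f\ne0$ smooth and compactly supported. One may
take $\int f=0$, so that centering plays no role. Set
\[
 c(v,v')=\E\int f(y+B_t(v))\,f(y+B_t(v'))\,dy,\qquad
 \gamma=\frac{2\rho}a-\frac{\rho^2}{a^2}=1-\frac1{a^2}>0 .
\]
We have $c(v,v)=\int f^2$. Also $c(v,v')>0$ for all $v,v'$ by Plancherel's
formula, because $B_t(v)-B_t(v')$ is a centered Gaussian variable. Conditioning
on $\B_t$ and expanding the squares with \eqref{covxi}, we obtain
\begin{align*}
 \Var\Xi_0(\varphi_{\B_t})
  &=\frac\rho a\Bigl[\int f^2-\gamma\iint c\,d\beta\,d\beta\Bigr],\\
 \Var Z_t(\varphi_{\B_t})
  &=\frac\rho a\Bigl[\int f^2-\gamma\iint_{v=v'}c\,d\beta\,d\beta\Bigr].
\end{align*}
The first variance is strictly smaller than the second, for every $t>0$. By
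Theorem~\ref{t:main}, $\Xi^\ve_t(\varphi)$ does not converge in law to
$\Xi_0(\varphi_{\B_t})$. Applying $I-P$ before the shift does not repair the
formula: it gives the variance $\frac\rho a(1-\gamma)\int f^2$, which is again
too small.

The discrepancy comes from one step of the argument in \cite{FO}. There the
recentered position is written as
\[
 ax+(m_0^x-\sigma x)+B^\ve_t(x,v),
\]
where $m_0^x$ is the signed length initially between $0$ and $x$, and
$B^\ve_t(x,v)$ is the centered length crossing the particle. The term
$m_0^x-\sigma x$, of order $\sqrt\ve$, is kept and produces the operator $P$,
while $B^\ve_t(x,v)$ is replaced by its limit, which does not depend on $x$.
However,
\[
 B^\ve_t(x,v)-B^\ve_t(0,v)=\bigl[S(x+vT)-S(vT)-ax\bigr]-(m_0^x-\sigma x).
\]
This difference is also of order $\sqrt\ve$, so it is visible in the
fluctuation field. It cancels the term that was kept, and puts in its place the
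length fluctuation near $vT$ at time $T$. This is the origin of the fields
$\xi_{t,w}$ in \eqref{Z}.

\section{A limit lemma for random integrands}\label{s:lemma}

\begin{lemma}\label{l:lim}
Let $h$ be a test function, $t\ge0$ and $w\in\R$. Then
\begin{align*}
 \text{\emph{(a)}}\quad&\xi^\ve\bigl(h(Y(z)-\veff(v)T,v,r)\bigr)
   \tolaw\xi\bigl(h(ax+B_t(v),v,r)\bigr),\\
 \text{\emph{(b)}}\quad&\xi^\ve\bigl(h(Y(z)-\veff(w)T,v,r)\bigr)
   \tolaw\xi_{t,w}\bigl(h(ax+B_t(w),v,r)\bigr).
\end{align*}
Any finite number of these limits hold jointly, together with \eqref{clt}.
\end{lemma}

\begin{proof}
In case (a) let $\omega=v$, $\tau=\mathrm{id}$ and $\zeta=\xi$. In case (b) let
$\omega=w$, $\tau=\tau_{t,w}$ and $\zeta=\xi_{t,w}$. In both cases $\tau$
preserves $\nu$. Write the two sides as $\xi^\ve(u^\ve\circ\tau)$ and
$\zeta(u)$. For each $z$, almost surely,
\[
 u^\ve(z)=h\bigl(S(x+\omega T)-\veff(\omega)T,v,r\bigr),\qquad
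 u(z)=h\bigl(ax+B_t(\omega),v,r\bigr).
\]

Fix $\delta>0$. Bounded continuous cylinder functions are dense in
$L^2(\sigma(\B_t))$, and $\mathcal H_0$ is dense in $\mathcal H$. So there is a
finite sum
\[
 g=\sum_iF_i\bigl(B_t(w_1),\dots,B_t(w_m)\bigr)f_i
 \qquad\text{with}\qquad\E\|u-g\|^2\le\delta,
\]
where the $F_i$ are bounded and continuous and the $f_i\in\mathcal H_0$ vanish
for $|x|>n$, say. Let $A=\tau^{-1}\{|x|\le n\}$, and remove the points of $A$
from the shifts:
\[
 \hat B^\ve_j=\xi^\ve\bigl(\sqrt\ve\,\chi_{t,w_j}1_{A^c}\bigr),\qquad
 g^\ve=\sum_iF_i(\hat B^\ve_1,\dots,\hat B^\ve_m)\,f_i .
\]
Then $\E(\hat B^\ve_j-B^\ve_t(w_j))^2\le\ve\|1_A\|^2=2n\kappa\ve$, and
\eqref{clt} gives
\begin{equation}\label{simple}
 \xi^\ve(g^\ve\circ\tau)
 =\sum_iF_i(\hat B^\ve_1,\dots,\hat B^\ve_m)\,\xi^\ve(f_i\circ\tau)\tolaw\zeta(g).
\end{equation}
The function $g^\ve\circ\tau$ vanishes off $A$ and depends only on
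$X\setminus A$. We can therefore apply Lemma~\ref{l:iso} once on $A$ and once
on $A^c$, its integrability condition being ensured by Lemma~\ref{l:cov}(i).
This yields
\begin{equation}\label{err}
 \E\bigl[\xi^\ve(u^\ve\circ\tau)-\xi^\ve(g^\ve\circ\tau)\bigr]^2
 \le4\,\E\|u^\ve-g^\ve\|^2 .
\end{equation}

Expand the square on the right. The function $h^2(\cdot,v,r)$ is
$2K\ell^2$-Lipschitz, so Lemma~\ref{l:cov}(ii) gives
\[
 \E\|u^\ve\|^2\longrightarrow\frac\rho a\iint r^2h^2\,dy\,d\mu=\E\|u\|^2 .
\]
By \eqref{rigid} and \eqref{clt}, the pair $(u^\ve(z),g^\ve(z))$ converges in
law to $(u(z),g(z))$ for each $z$. Since $|u^\ve|\le K\ell$ and
$|g^\ve|\le C1_{\{|x|\le n\}}$, dominated convergence gives
$\E\langle u^\ve,g^\ve\rangle\to\E\langle u,g\rangle$ and
$\E\|g^\ve\|^2\to\E\|g\|^2$. Thus the right side of \eqref{err} tends to
$4\,\E\|u-g\|^2\le4\delta$.

We also have $\E(\zeta(u)-\zeta(g))^2\le\delta$. As $\delta$ is arbitrary,
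\eqref{simple} proves the claim. For joint convergence, approximate each
coordinate in this way; the limits \eqref{simple} hold jointly by \eqref{clt}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} A. Aggarwal and M. Nicoletti, Fluctuations for the Toda lattice,
arXiv:2604.14346.
\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd
ed., Wiley, 1999.
\bibitem{BDS} C. Boldrighini, R. L. Dobrushin and Yu. M. Sukhov,
One-dimensional hard rod caricature of hydrodynamics, \emph{J. Stat. Phys.}
\textbf{31} (1983), 577--616.
\bibitem{BW} C. Boldrighini and W. D. Wick, Fluctuations in a one-dimensional
mechanical system. I. The Euler limit, \emph{J. Stat. Phys.} \textbf{52}
(1988), 1069--1095.
\bibitem{CMDSK} S. Chahal, I. Mukherjee, A. Dhar, H. Spohn and A. Kundu,
Stochastic dynamics of quasiparticles in the hard rod gas, arXiv:2510.19693.
\bibitem{FFGS} P. A. Ferrari, C. Franceschini, D. G. E. Grevino and H. Spohn,
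Hard rod hydrodynamics and the L\'evy Chentsov field, arXiv:2211.11117.
\bibitem{FO} P. A. Ferrari and S. Olla, Macroscopic diffusive fluctuations for
generalized hard rods dynamics, arXiv:2305.13037. Our comments refer to the
arXiv text.
\bibitem{FO2} P. A. Ferrari and S. Olla, Multitime fields and hard rod scaling
limits, arXiv:2511.05230.
\bibitem{IW} N. Ikeda and S. Watanabe, \emph{Stochastic Differential Equations
and Diffusion Processes}, 2nd ed., North-Holland, 1989.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process},
Cambridge University Press, 2018.
\bibitem{PP} E. Pardoux and P. Protter, A two-sided stochastic integral and its
calculus, \emph{Probab. Theory Related Fields} \textbf{76} (1987), 15--49.
\bibitem{P} J. K. Percus, Exact solution of kinetics of a model classical
fluid, \emph{Phys. Fluids} \textbf{12} (1969), 1560--1563.
\bibitem{PW} E. Presutti and W. D. Wick, Macroscopic stochastic fluctuations in
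a one-dimensional mechanical system, \emph{J. Stat. Phys.} \textbf{52} (1988),
497--502.
\bibitem{S} H. Spohn, Hydrodynamical theory for equilibrium time correlation
functions of hard rods, \emph{Ann. Physics} \textbf{141} (1982), 353--364.
\end{thebibliography}
\end{document}
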